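\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sm}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{cap}}

\title{Monge--Amp\`ere measures, negligible sets and generic submanifolds of almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract. We extend the Bedford--Taylor calculus of bounded plurisubharmonic functions to almost complex manifolds of any dimension. Negligible sets have measure zero on every generic submanifold, and torsion lowers their Hausdorff dimension: on $S^6$ it is at most $2$. The calculus uses the operator $(dd^cu)^n$. In complex dimension $n\geq3$ the operator $(i\partial\bar\partial u)^n$ is weakly continuous only for integrable structures, and both problems of Lelong on pluripolar sets have a negative answer.

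\bigskip

R\'esum\'e. Nous \'etendons le calcul de Bedford--Taylor aux vari\'et\'es presque complexes de dimension quelconque. En dimension $n\geq 3$, les deux probl\`emes de Lelong ont une r\'eponse n\'egative.

\bigskip

Key words: almost complex structure, plurisubharmonic function, Monge--Amp\`ere operator, pluripolar set, generic submanifold.

\section{Introduction}

Two tools account for much of what is known about plurisubharmonic functions near real submanifolds of $\C^n$: attached analytic discs, and the Monge--Amp\`ere calculus of Bedford and Taylor \cite{BT}. Kruzhilin and Sukhov \cite{KS} carried the first over to generic submanifolds of almost complex manifolds (see also \cite{ST}), and Rosay \cite{Ro} and Sukhov \cite{Su1,Su2} later obtained uniqueness theorems for plurisubharmonic functions on such submanifolds. The second tool has been harder to transfer. The linear theory and smooth approximation are understood \cite{Pa,HL,HLP}, and so are smooth and viscosity solutions of the Monge--Amp\`ere equation \cite{HL,Pl1,CTW}. Monge--Amp\`ere measures of non-smooth functions were constructed by Pli\'s \cite{Pl2} in complex dimension $2$. To our knowledge this construction, and his subsequent work on capacity and small sets, have remained confined to that dimension.

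The obstacle already appears in \cite{IR} and \cite{KS}. Besides the Levi form, $dd^cu$ has a component of type $(2,0)+(0,2)$ produced by the Nijenhuis tensor, and from dimension $3$ on this tensor can survive non-isotropic dilations. Mixed products of the forms $dd^cu$ are then not positive, and integration by parts is not symmetric. The classical proofs use both properties throughout.

In this paper we construct the calculus in every dimension. Section 2 contains the estimates that remain valid without these properties. In section 3 we define the currents $dd^cu_1\wedge\dots\wedge dd^cu_k$ for locally bounded plurisubharmonic functions. We prove their continuity along monotone sequences, the quasicontinuity theorem and the comparison principle (Theorem 3.1). The new step is a bound for the length of monotone chains of plurisubharmonic functions. In its proof, positivity of mixed products is replaced by a comparison of the orders of vanishing of two polynomials, and symmetry is replaced by Ramsey's theorem.

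Section 4 deals with small sets. We show that negligible sets have zero capacity and meet every generic submanifold in a set of measure zero (Theorem 4.1). In $\C^n$ this combines theorems of Bedford--Taylor and Sadullaev \cite{Sa}. We also find an effect with no classical counterpart: torsion improves the Sobolev regularity of plurisubharmonic functions and makes pluripolar sets smaller (Theorem 4.2). On the sphere $S^6$ with its usual structure they have Hausdorff dimension at most $2$, instead of $4$ in $\C^3$. This bound is sharp.

In section 5 we show that three other parts of the classical theory fail for $n\geq3$. The operator $(i\partial\bar\partial u)^n$ studied in \cite{HL,Pl1,Pl2,CTW} is discontinuous, even along uniformly convergent sequences of smooth functions, for \emph{every} non-integrable structure (Theorem 5.1). The proof uses the non-integrable limit structures of \cite[\S4.2]{KS}. Next, a locally pluripolar set need not be globally pluripolar, and a negligible set need not be locally pluripolar (Theorem 5.2). These are the two problems of Lelong, solved affirmatively in $\C^n$ by Josefson \cite{Jo} and by Bedford and Taylor.

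We do not study the solvability of the equation $(dd^cu)^n=\mu$. Its smooth analog on compact manifolds is known to be obstructed \cite{De,WZ}. The structures in Theorem 5.2 are of class $C^\infty$, and we leave Lelong's problems open for real analytic ones.

\section{Semi-tame forms and basic estimates}

\subsection{Almost complex manifolds}

Throughout, $(M,J)$ is a $C^\infty$ almost complex manifold of real dimension $2n$, oriented by $J$. A submanifold $E$ is \emph{generic} if $T_pE+JT_pE=T_pM$ for all $p\in E$. For a real covector $\xi$ put $\xi^c=-\xi\circ J$, and let $d^cu=(du)^c$. The form $\xi\wedge\xi^c$ has type $(1,1)$, and its value on $(X,JX)$ is $\xi(X)^2+\xi(JX)^2$.

The \emph{Levi form} of a smooth function is $Lu(X)=dd^cu(X,JX)$. It satisfies $Lu(JX)=Lu(X)$ and determines the $(1,1)$-part $h_u=2i\partial\bar\partial u$ of $dd^cu$. The remaining part is given by the identity
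\begin{equation}\label{nij}
dd^cu(X,Y)-dd^cu(JX,JY)=d^cu\,(N(X,Y)),
\end{equation}
where $N(X,Y)=[JX,JY]-[X,Y]-J[X,JY]-J[JX,Y]$ is the Nijenhuis tensor.

{\bf Plurisubharmonic functions.} An upper semicontinuous function, not identically $-\infty$ on any component, is \emph{plurisubharmonic} (psh) if it is subharmonic or $\equiv-\infty$ along each $J$-holomorphic disc. For smooth $u$ this means $Lu\geq0$. We call $M$ \emph{Stein} if it has a smooth strictly psh exhaustion function. We use two known results.

\begin{itemize}
\item[(P1)] (Harvey--Lawson \cite{HL}.) Psh functions are locally integrable. They are exactly the essential upper limits of the locally integrable functions with $i\partial\bar\partial u\geq0$ in the sense of currents. Consequently, if $u$ is the limit of an increasing, locally bounded sequence of psh functions, then its upper semicontinuous regularization $u^*$ is psh and $u=u^*$ almost everywhere.
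\item[(P2)] (Harvey--Lawson--Pli\'s \cite{HLP}.) On a Stein almost complex manifold every psh function $u$ is the limit of a decreasing sequence of smooth psh functions. We denote such a sequence by $u^{(m)}$.
\end{itemize}

{\bf Admissible balls.} A real $2$-form $\omega$ is \emph{tame} if $\omega(X,JX)>0$ for $X\neq0$, and \emph{semi-tame} if $\omega(X,JX)\geq0$. The unit ball $B$ of a chart defined near $\overline B$ is \emph{admissible} if, on $\overline B$, the function $\rho=|Z|^2-1$ is strictly psh and the standard symplectic form is tame. By isotropic dilation, every point is the center of arbitrarily small admissible balls \cite[Lemma 2.1]{KS}.

On such a ball we use the $J$-invariant metric $|X|^2=L\rho(X)$, and we identify forms of top degree with functions by means of its volume form. Let $\PP(A)$ be the set of functions that are psh near $\overline B$ and satisfy $|u|<A$ on $\overline B$. Let $\Sm(A)$ be the subset of smooth ones. Inequalities between such functions are understood on $\overline B$. If $u\in\PP(A)$, then (P2) applies on a slightly larger ball, and $u^{(m)}\in\Sm(A)$ for large $m$ by Dini's argument.

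\subsection{Linear algebra}

\begin{lemma}\label{alg}
Let $\omega=h+\theta+\bar\theta$ be semi-tame, with $h$ of type $(1,1)$ and $\theta$ of type $(2,0)$.
\begin{itemize}
\item[(a)] In the expansion
\begin{equation}\label{exp}
\omega^n=\sum_{0\leq 2b\leq n}\frac{n!}{b!^2(n-2b)!}\,\theta^b\wedge\bar\theta^b\wedge h^{n-2b}
\end{equation}
every term is nonnegative and nondecreasing in $h$. In particular $\omega^n\geq h^n\geq0$.
\item[(b)] If $\omega(X,JX)\geq|X|^2$ for all $X$, then $|\omega^k|\leq C_n\,\omega^n$ for $0\leq k\leq n$.
\item[(c)] For every covector $\xi$ we have $\xi\wedge\xi^c\wedge\omega^{n-1}\geq0$. If a covector $\eta$ satisfies $\eta(X)^2\leq\kappa\,\omega(X,JX)$ for all $X$, then
$$
n\,(\xi\wedge\eta\wedge\omega^{n-1})^2\leq\kappa\,(\xi\wedge\xi^c\wedge\omega^{n-1})\;\omega^n .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The expansion, which also occurs in \cite{De,WZ}, follows by comparing types. The form $\theta^b\wedge\bar\theta^b$ is positive because $\theta^b$ has type $(2b,0)$, and $h\geq0$.

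(b) We have $|\iota_X\omega|\geq|X|$. Hence in a suitable orthonormal coframe $\omega=\sum\lambda_l\,e_{2l-1}\wedge e_{2l}$ with all $\lambda_l\geq1$, and $\omega^n=n!\prod\lambda_l$ by (a).

(c) By continuity we may assume that $\omega$ is tame, hence nondegenerate. Write $\xi=\iota_X\omega$. Contracting $\eta\wedge\omega^n=0$ with $X$ gives
$$n\,\xi\wedge\eta\wedge\omega^{n-1}=-\eta(X)\,\omega^n.$$
With $\xi^c$ in place of $\eta$ this reads $n\,\xi\wedge\xi^c\wedge\omega^{n-1}=\omega(X,JX)\,\omega^n$. Both claims follow.
\end{proof}

Mixed products of $2$-forms will be reduced to powers by the formula
\begin{equation}\label{pol}
k!\;a_1\wedge\dots\wedge a_k=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}\Big(a_0+\sum_{l\in S}a_l\Big)^k,
\end{equation}
in which $a_0$ is arbitrary.

\subsection{Estimates for smooth functions}

Fix an admissible ball $B$. For a compact $K\subset B$ and a bounded measurable function $f$ put
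$$
\|f\|_K=\sup_{v\in\Sm(1)}\int_K|f|\,(dd^cv)^n .
$$
This seminorm does not change when $f$ is modified on a set of measure zero. Constants below may depend on $B$, $A$ and the compact sets, but not on the functions in $\Sm(A)$.

\begin{lemma}\label{cln}
Let $K\subset B$ be compact and $A>0$.
\begin{itemize}
\item[(a)] There are a number $A'$, a compact set $K'$ with $K\subset K'\subset B$, a smooth function $u_*$ and an order preserving map $u\mapsto\tilde u$ from $\Sm(A)$ to $\Sm(A')$ such that $\tilde u=u$ near $K$ and $\tilde u=u_*$ on $\overline B\setminus K'$.
\item[(b)] We have $\|1\|_K<\infty$. For $u_1,\dots,u_k\in\Sm(A)$, $0\leq k\leq n$,
\begin{equation}\label{mass}
\int_K|f|\,|dd^cu_1\wedge\dots\wedge dd^cu_k|\leq C\|f\|_K .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $m(x,y)$ be smooth, convex, nondecreasing in each variable and equal to $\max(x,y)$ when $|x-y|\geq1$. Put $u_*=b\rho+A+2$, with $b$ so large that $u_*<-A-1$ on $K$. Then $\tilde u=m(u,u_*)$ and $K'=\{\rho\leq-1/b\}$ satisfy (a). By Lemma \ref{alg}(a) and Stokes' formula,
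$$\int_K(dd^cu)^n\leq\int_B(dd^c\tilde u)^n=\int_B(dd^cu_*)^n,$$
so $\|1\|_K<\infty$. Finally, (\ref{pol}) with $a_0=dd^c\rho$ and Lemma \ref{alg}(b) bound $|dd^cu_1\wedge\dots\wedge dd^cu_k|$ by $C\sum_S\big(dd^c(\rho+\sum_{l\in S}u_l)\big)^n$. This gives (\ref{mass}).
\end{proof}

\begin{lemma}\label{grad}
Let $K\subset\operatorname{int}K'$ be compact subsets of $B$. If $u,u',u_1,\dots,u_k\in\Sm(A)$, $0\leq k\leq n-1$, and $f=u-u'$, then
$$
\int_K|d^cf\wedge dd^cu_1\wedge\dots\wedge dd^cu_k|\leq C\|f\|_{K'}^{1/2}.
$$
\end{lemma}

\begin{proof}
Fix a basis of the space of constant $2$-forms consisting of forms that are tame on $\overline B$. It suffices to estimate the products of our form with $\eta\wedge\gamma_{k+1}\wedge\dots\wedge\gamma_{n-1}$, where $\eta$ is a coordinate $1$-form and the $\gamma_l$ belong to this basis. By (\ref{pol}) it then suffices to estimate $\eta\wedge d^cf\wedge\omega^{n-1}$, where $\omega$ is the sum of $dd^c\rho$ and some of the forms $dd^cu_l$, $\gamma_l$. This $\omega$ is closed and $\omega(X,JX)\geq|X|^2$.

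Put $\Theta=df\wedge d^cf\wedge\omega^{n-1}$. Lemma \ref{alg}(c) with $\xi=d^cf$ gives, for every $1$-form $\eta$,
\begin{equation}\label{cs}
|\eta\wedge d^cf\wedge\omega^{n-1}|\leq|\eta|\,\Theta^{1/2}(\omega^n)^{1/2}.
\end{equation}
Let $\chi$ be a smooth function supported in $K'$ and equal to $1$ on $K$, and let $I=\int\chi^2\Theta$. By Stokes' formula, (\ref{cs}), (\ref{mass}) and the bound $f^2\leq2A|f|$,
$$
I=-2\int\chi f\,d\chi\wedge d^cf\wedge\omega^{n-1}-\int\chi^2f\,dd^cf\wedge\omega^{n-1}
\leq CI^{1/2}\|f\|_{K'}^{1/2}+C\|f\|_{K'} .
$$
Hence $I\leq C\|f\|_{K'}$. It remains to integrate (\ref{cs}) over $K$ and to use $\int_K\omega^n\leq C$.
\end{proof}

\section{The Monge--Amp\`ere operator on bounded functions}

This section is devoted to our main theorem.

\begin{theorem}\label{main}
Let $(M,J)$ be an almost complex manifold of real dimension $2n$, and let $1\leq k\leq n$. There is a unique way of assigning a current $dd^cu_1\wedge\dots\wedge dd^cu_k$ to locally bounded psh functions $u_1,\dots,u_k$ on open sets $U\subset M$ that commutes with restriction, gives the usual product for smooth functions, and has property (a) below. It also has properties (b)--(d).
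\begin{itemize}
\item[(a)] Suppose that for each $l$ the psh functions $u_l^j$ are locally uniformly bounded, are increasing or decreasing in $j$, and tend to $u_l$ almost everywhere. Then $dd^cu_1^j\wedge\dots\wedge dd^cu_k^j\to dd^cu_1\wedge\dots\wedge dd^cu_k$ weakly.
\item[(b)] The product is symmetric and additive in the $u_l$. It is a closed current of order zero, whose mass on a compact $K\subset U$ is at most $C_{K,U}\prod_l\sup_U|u_l|$. The measure $(dd^cu)^n$ is nonnegative.
\item[(c)] For a Borel subset $G$ of an admissible ball $B$ let $\Capa(G)=\sup_{v\in\PP(1)}\int_G(dd^cv)^n$. For every $u\in\PP(A)$ and $\eps>0$ there is an open set $G\subset B$ such that $\Capa(G)\leq\eps$ and $u|_{B\setminus G}$ is continuous.
\item[(d)] Let $u,v$ be locally bounded and psh on $U$. Then $(dd^c\max(u,v))^n=(dd^cu)^n$ on $\{u>v\}$. If $U$ is Stein and $\{u<v\}$ is relatively compact in $U$, then
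$$\int_{\{u<v\}}(dd^cv)^n\leq\int_{\{u<v\}}(dd^cu)^n .$$
\end{itemize}
\end{theorem}

In view of Lemma \ref{grad}, the problem is to show that monotone sequences converge in the seminorms $\|\cdot\|_K$. We prove a uniform version of this statement, which treats increasing and decreasing sequences at once. An admissible ball $B$ is fixed from now on.

\begin{proposition}\label{chain}
For every $A>0$, $\eps>0$ and compact $K\subset B$, the chains $u_1\geq u_2\geq\dots\geq u_\ell$ in $\Sm(A)$ with $\|u_i-u_{i+1}\|_K\geq\eps$ for all $i$ have bounded length.
\end{proposition}

\subsection{Orders of vanishing}

Let $\Sm'(A)$ be the set of $v\in\Sm(A)$ such that $dv(X)^2\leq A\,Lv(X)$ on $\overline B$ for all $X$. The same inequality then holds for $d^cv$. This set is convex. Since $dd^ce^v=e^v(dd^cv+dv\wedge d^cv)$, Lemma \ref{alg}(a) shows that
\begin{equation}\label{good}
e^v\in\Sm'(e^A)\quad\text{and}\quad(dd^ce^v)^n\geq e^{-nA}(dd^cv)^n\qquad\text{for }v\in\Sm(A).
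\end{equation}

Consider sequences $w_j\in\Sm(A)$, $v_j\in\Sm'(A)$ and $f_j\geq0$. Assume that $f_j$ is a difference of two elements of $\Sm(A)$ and vanishes on $\overline B\setminus K$. Put $\omega_{j,t}=dd^c(w_j+tv_j)$ and
$$
p_j(t)=\int_Bf_j\,\omega_{j,t}^n,\qquad
e_j(t)=\int_Bdf_j\wedge d^cf_j\wedge\omega_{j,t}^{n-1}=-\int_Bf_j\,dd^cf_j\wedge\omega_{j,t}^{n-1}.
$$
These are polynomials in $t$, with bounded coefficients by Lemma \ref{cln}. After passing to a subsequence they converge to polynomials $p$ and $e$.

\begin{lemma}\label{order}
If $p$ has a zero of finite order $k\geq1$ at $t=0$, then $e(t)\geq c\,t^{k-1}$ for some $c>0$ and all small $t>0$.
\end{lemma}

\begin{proof}
Let $\mu_{j,t}$ be the image of the measure $\omega_{j,t}^n|_K$ under $f_j$. It is a polynomial in $t$ whose coefficients are signed measures on $[0,2A]$ of bounded total variation. Along a subsequence the coefficients converge weakly. We obtain $\mu_t=\sum t^l\mu^l$, and $\mu_t\geq0$ for $t\geq0$. Put $q_j(t)=\int_Bf_j^2\,\omega_{j,t}^n$. Then
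$$p(t)=\int x\,d\mu_t(x),\qquad q(t):=\lim q_j(t)=\int x^2\,d\mu_t(x).$$
Let $l$ be the least index for which the restriction of $\mu^l$ to $(0,2A]$ is not zero. This restriction is the limit of the restrictions of $t^{-l}\mu_t$ as $t\downarrow0$, so it is a positive measure. Hence $p$ and $q$ both vanish to order exactly $l$. Thus $l=k$ and $q(t)=c_0t^k+O(t^{k+1})$ with $c_0>0$.

By Stokes' formula,
$$q_j'(t)=n\int_Bf_j^2\,dd^cv_j\wedge\omega_{j,t}^{n-1}=-2n\int_Bf_j\,df_j\wedge d^cv_j\wedge\omega_{j,t}^{n-1}.$$
For $t>0$ we have $d^cv_j(X)^2\leq(A/t)\,\omega_{j,t}(X,JX)$. Lemma \ref{alg}(c) and the Cauchy--Schwarz inequality give $q_j'(t)^2\leq4nA\,t^{-1}e_j(t)\,q_j(t)$. In the limit,
$$e(t)\geq\frac{t\,q'(t)^2}{4nA\,q(t)}\geq c\,t^{k-1}$$
for small $t>0$.
\end{proof}

\subsection{Monotone chains}

We now prove Proposition \ref{chain}. The use of Ramsey's theorem followed by averaging over blocks is borrowed from Banach space theory \cite{BS}.

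Suppose that there are arbitrarily long chains. Replace each $u_i$ by $\exp\tilde u_i$, with $\tilde u_i$ as in Lemma \ref{cln}(a). After changing $A$, $K$, $\eps$ and $u_*$, we may assume that all members of our chains lie in $\Sm'(A)$ and are equal to one function $u_*$ on $\overline B\setminus K$. By monotonicity, the gaps of any subchain also have seminorm at least $\eps$.

For convex combinations $\varphi_0,\dots,\varphi_n$ of members of a chain put
$$
\Lambda(\varphi_0;\varphi_1,\dots,\varphi_n)=\int_B(\varphi_0-u_*)\,dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_n .
$$
This expression is affine in each argument, symmetric in the last $n$, and bounded by Lemma \ref{cln}. A set of $n+1$ members of a chain gives $n+1$ values of $\Lambda$, according to which member is put first. Color the set by the list of these values, rounded to within $1/j$. There are finitely many colors. By the finite Ramsey theorem, for every $j$ there are a chain $u_1\geq\dots\geq u_{5j}$, depending on $j$, and numbers $c_0^j,\dots,c_n^j$ such that
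$$
|\Lambda(u_{i_0};u_{i_1},\dots,u_{i_n})-c_r^j|\leq1/j,\qquad r=\#\{l:i_l<i_0\},
$$
whenever $i_0,\dots,i_n$ are distinct. Passing to a subsequence, we assume that $c_r^j\to c_r$.

Divide the chain into five consecutive blocks of length $j$, and let $g_1\geq\dots\geq g_5$ be the averages over the blocks. We omit the index $j$ from the notation. For $b_0,\dots,b_n\in\{1,\dots,5\}$ we have
\begin{equation}\label{avg}
\Lambda(g_{b_0};g_{b_1},\dots,g_{b_n})\longrightarrow\frac{c_r+c_{r+1}+\dots+c_{r+s}}{s+1},
\end{equation}
where $r=\#\{l\geq1:b_l<b_0\}$ and $s=\#\{l\geq1:b_l=b_0\}$. Indeed, the left side is the mean of $\Lambda(u_{i_0};\dots,u_{i_n})$ over indices chosen independently in the given blocks. Two indices coincide with probability $O(1/j)$. When they are distinct, the position of $i_0$ among the $s+1$ indices in its block is uniformly distributed.

We apply Lemma \ref{order} twice, each time with $f=g_2-g_4$ and with $A$ enlarged if necessary.

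{\bf Step 1: the numbers $c_r$ are all equal.} Fix $x\in(0,1)$ and take $w=xg_1+g_5$, $v=g_3$. Put
$$
\alpha=\sum_{r=0}^{n-1}\binom{n-1}{r}x^rc_r,\qquad\alpha'=\sum_{r=0}^{n-1}\binom{n-1}{r}x^rc_{r+1}.
$$
Let $b,b'\in\{2,3,4\}$. By (\ref{avg}),
$$
\int_B(g_b-u_*)\,dd^cg_{b'}\wedge(dd^cw)^{n-1}\longrightarrow
\begin{cases}\alpha,&b<b',\\ (\alpha+\alpha')/2,&b=b',\\ \alpha',&b>b'.\end{cases}
$$
It follows that $e(0)=0$ and $p'(0)=n(\alpha-\alpha')$. Formula (\ref{avg}) also shows that $\int_B(g_b-u_*)(dd^cw)^n$ has the same limit for $b=2$ and $b=4$, so $p(0)=0$. If $\alpha\neq\alpha'$, then Lemma \ref{order} with $k=1$ gives $e(0)>0$, a contradiction. Hence $\alpha=\alpha'$ for all $x$, which means that $c_0=\dots=c_n$.

{\bf Step 2: the contradiction.} Since $f\geq u_{2j}-u_{2j+1}$, we have $\|f\|_K\geq\eps$. By (\ref{good}) there are functions $v=v_j\in\Sm'(3)$ for which $\int_Bf\,(dd^cv)^n$ is bounded away from zero. Take these $v$, and take $w=g_4$. The coefficient of $t^n$ in $p$ is then positive, while $p(0)=0$ by (\ref{avg}) and Step 1. So $p$ has a zero of finite order $k\geq1$, and $e(t)\geq c\,t^{k-1}$ by Lemma \ref{order}.

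On the other hand, for $t\geq0$ and $0\leq s\leq1$ the form
$$\omega_{j,t}+s\,dd^cf=dd^c\big((1-s)g_4+sg_2+tv\big)$$
is semi-tame. Therefore
$$Q(s)=\int_Bdf\wedge d^cf\wedge(\omega_{j,t}+s\,dd^cf)^{n-1}$$
is nonnegative on $[0,1]$. It is a polynomial of degree less than $n$, so $Q(0)\leq C_n\int_0^1Q(s)\,ds$. By Stokes' formula, $-nQ(s)$ is the derivative of $\int_Bf\,(\omega_{j,t}+s\,dd^cf)^n$. Hence
$$
n\int_0^1Q(s)\,ds=p_j(t)-\int_Bf\,(\omega_{j,t}+dd^cf)^n\leq p_j(t).
$$
Since $Q(0)=e_j(t)$, we obtain $e(t)\leq C_n\,p(t)=O(t^k)$. This contradicts the lower bound and proves the proposition. \qed

\subsection{Passage to bounded functions}

We can now prove Theorem \ref{main}. For parts (c) and (d) we follow the pattern of the classical theory.

A monotone sequence that is not Cauchy for $\|\cdot\|_K$ has a subsequence whose consecutive gaps are bounded below. By Proposition \ref{chain}, monotone sequences in $\Sm(A)$ are therefore Cauchy. By Fatou's lemma they converge in $\|\cdot\|_K$ to their pointwise limits. In particular $\|u^{(m)}-u\|_K\to0$ for every $u\in\PP(A)$.

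Given a finite chain $u_1\geq\dots\geq u_\ell$ in $\PP(A)$, choose successively $u_i'\in\Sm(A)$ with $u_i<u_i'<u_{i-1}'$ and with $\|u_i'-u_i\|_K$ as small as we wish. By Dini's argument one can take $u_i^{(m)}$ plus a small constant. So Proposition \ref{chain} holds in $\PP(A)$ as well, and
\begin{equation}\label{conv}
\|u_j-u\|_K\to0\quad\text{if $u_j\in\PP(A)$ is monotone and $u_j\to u$ almost everywhere.}
\end{equation}

{\bf Construction, and proof of (a) and (b).} Let $\psi$ be a test form of degree $2n-2k$ supported in $K\subset\operatorname{int}K'$, and let $u_l,u_l'\in\Sm(A)$. Change one factor at a time, integrate by parts and apply Lemma \ref{grad}. This gives
\begin{equation}\label{hold}
\Big|\int\psi\wedge\Big(\bigwedge_{l=1}^kdd^cu_l-\bigwedge_{l=1}^kdd^cu_l'\Big)\Big|\leq C\sup|d\psi|\sum_{l=1}^k\|u_l-u_l'\|_{K'}^{1/2}.
\end{equation}
For $u_l\in\PP(A)$ the forms $\bigwedge_ldd^cu_l^{(m)}$ therefore converge weakly in $B$, and the limit does not depend on the approximating sequences. We take it as the definition of the product. The definitions in two balls agree on every admissible ball whose closure lies in their intersection, so they glue. Uniqueness follows from (P2).

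Property (b) passes to the limit from Lemmas \ref{alg} and \ref{cln}, the mass bound being obtained by homogeneity and a finite covering. Inequality (\ref{hold}) also passes to the limit and holds in $\PP(A)$. Together with (\ref{conv}) it gives (a).

{\bf Proof of (c).} The mass of an open set is lower semicontinuous under weak convergence of nonnegative measures. Hence $\Capa(G)\leq\|\mathbf 1_G\|_K$ for open $G\subset K$. Exhaust $B$ by closed balls $K_i$, $i\geq1$, and choose $m_i$ with $\|u^{(m_i)}-u\|_{K_i}\leq\eps4^{-i}$. The set $G_i=\{u^{(m_i)}-u>2^{-i}\}\cap\operatorname{int}K_i$ is open and $\Capa(G_i)\leq\eps2^{-i}$. Outside $G=\bigcup G_i$ the functions $u^{(m_i)}$ converge to $u$ locally uniformly. This proves (c).

We record a consequence. If $g$ is a difference of two elements of $\PP(A)$ and $v_j\downarrow v$ in $\PP(A)$, then
\begin{equation}\label{qc}
g\,(dd^cv_j)^n\to g\,(dd^cv)^n\quad\text{weakly in }B.
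\end{equation}
Indeed, by (c) and Tietze's theorem, $g$ agrees with a continuous function bounded by $2A$ outside a set of arbitrarily small capacity. That set is uniformly small for all the measures involved.

{\bf Proof of (d).} The first assertion is local. The measures $(dd^c\max(u^{(m)},v))^n$ and $(dd^cu^{(m)})^n$ agree on the open set $\{u^{(m)}>v\}$, outside which $g=\max(u,v)-v$ vanishes. Multiplying by $g$ and using (\ref{qc}), we get $g\,(dd^c\max(u,v))^n=g\,(dd^cu)^n$. Since $g>0$ on $\{u>v\}$, the assertion follows.

For the second assertion let $w=\max(u,v-\eps)$. Let $0\leq\chi\leq1$ be a test function equal to $1$ near the closure of $\{u<v\}$. Apply (P2) on $U$ to $u$ and $w$. By Stokes' formula, $\int\chi\,\big((dd^cw^{(m)})^n-(dd^cu^{(m)})^n\big)$ equals
$$
-\sum_{l=0}^{n-1}\int d\chi\wedge d^c(w^{(m)}-u^{(m)})\wedge(dd^cw^{(m)})^l\wedge(dd^cu^{(m)})^{n-1-l}.
$$
Near the support of $d\chi$ we have $w=u$, so this tends to zero by (\ref{conv}) and Lemma \ref{grad}. Thus $\int\chi\,(dd^cw)^n=\int\chi\,(dd^cu)^n$. By the first assertion these two measures agree on $\{u>v-\eps\}$, so they give the same mass to $\{u\leq v-\eps\}$. Using the first assertion once more,
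$$
\int_{\{u<v-\eps\}}(dd^cv)^n=\int_{\{u<v-\eps\}}(dd^cw)^n\leq\int_{\{u\leq v-\eps\}}(dd^cu)^n .
$$
Letting $\eps\to0$ completes the proof of the theorem. \qed

\section{Negligible sets}

A set is \emph{pluripolar} in $U$ if it lies in $\{u=-\infty\}$ for some psh function $u$ on $U$. It is \emph{negligible} in $U$ if it lies in $\{u<u^*\}$, where $u$ is the supremum of a family of psh functions on $U$ that is locally bounded above. The word \emph{locally} means that the property holds near each point of the set. Locally pluripolar sets are locally negligible: take $u<0$ and the family $u/j$.

We say that a set has \emph{zero capacity} if it lies in a Borel set that is not charged by any measure $(dd^cv)^n$, where $v$ is bounded and psh on an open subset of $M$.

\subsection{Generic submanifolds}

\begin{theorem}\label{negl}
Every locally negligible set has zero capacity. A set of zero capacity meets every smooth generic submanifold $E$ in a set of measure zero in $E$.
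\end{theorem}

\begin{proof}
By Choquet's lemma, a family may be replaced by an increasing sequence of finite maxima of its members without changing $u^*$. This can only enlarge $\{u<u^*\}$. Truncating from below at the negative integers, we see that a locally negligible set lies in a countable union of Borel sets of the form
\begin{equation}\label{form}
\{u<u^*\},\qquad u=\lim u_j,
\end{equation}
where $u_j$ is an increasing, uniformly bounded sequence of psh functions on an open set.

Let $B$ be an admissible ball with $u_j,u^*,v\in\PP(A)$, and let $\chi\geq0$ be a test function supported in $K\subset B$. By (\ref{qc}),
$$
\int\chi\,(u^*-u)(dd^cv)^n\leq\int\chi\,(u^*-u_j)(dd^cv)^n=\lim_m\int\chi\,(u^*-u_j)(dd^cv^{(m)})^n.
$$
The right side is at most $C\|u^*-u_j\|_K$, which tends to zero by (P1) and (\ref{conv}). This proves the first assertion.

A generic submanifold is locally foliated by totally real submanifolds of dimension $n$. By Fubini's theorem we may assume that $E$ itself is of this kind. Then locally $E=\{y_1=\dots=y_n=0\}$ with $\Omega=\bigwedge_ldy_l\wedge d^cy_l>0$. Put
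$$g_\eps(t)=(t^2+\eps^2)^{1/2},\qquad v_\eps=\sum_lg_\eps(y_l)+C\rho.$$
Since $|g_\eps'|\leq1$, we can choose $C$ independent of $\eps$ so that $h_{v_\eps}\geq\sum g_\eps''(y_l)\,dy_l\wedge d^cy_l$. Lemma \ref{alg}(a) gives
$$(dd^cv_\eps)^n\geq n!\prod_lg_\eps''(y_l)\;\Omega .$$
As $\eps\downarrow0$ the right side converges to a smooth positive measure on $E$. The left side converges to $(dd^cv_0)^n$ by Theorem \ref{main}(a). So a Borel set that is not charged by $(dd^cv_0)^n$ has measure zero in $E$.
\end{proof}

\subsection{Torsion and Hausdorff dimension}

For a real covector $\xi\neq0$ let $H_\xi=\ker\xi\cap\ker\xi^c$. The $2$-form $\xi\circ N$ is the real part of a form of type $(2,0)$. Its rank on the complex hyperplane $H_\xi$ is therefore a multiple of $4$.

\begin{theorem}\label{dim}
Let $a\geq0$ be an integer such that $\xi\circ N$ has rank at least $4a$ on $H_\xi$ for every nonzero covector $\xi$ on $M$. Then every locally bounded psh function belongs to $W^{1,2a+2}_{loc}$, and every locally negligible set has Hausdorff dimension at most $2n-2-2a$.
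\end{theorem}

\begin{proof}
Put $p=2a+2$ and note that $p\leq n+1$. Let $u\in\Sm(A)$, $g=u+\rho$ and $\xi=dg$. Apply (\ref{exp}) to
$$\omega=e^{-g}dd^ce^g=dd^cg+\xi\wedge\xi^c.$$
Its $(1,1)$-part is at least $h_\rho+\xi\wedge\xi^c$, and $\theta+\bar\theta=\frac12\xi^c\circ N$ by (\ref{nij}). Keeping only the term $b=a$, we get
$$
\omega^n\geq\theta^a\wedge\bar\theta^a\wedge\xi\wedge\xi^c\wedge h_\rho^{n-2a-1}=c\,|\theta^a\wedge\xi^{1,0}|^2 .
$$
The right side is homogeneous of degree $p$ in $\xi$. By the hypothesis, applied to $\xi^c$, it does not vanish for $\xi\neq0$. Hence $|dg|^p\leq C(dd^ce^g)^n$ on $\overline B$. By Lemma \ref{cln}, $\Sm(A)$ is bounded in $W^{1,p}(B')$ for every smaller ball $B'$. By approximation so is $\PP(A)$.

We use three standard facts about the Sobolev $p$-capacity \cite[Chapters 2 and 4]{HKM}.
\begin{itemize}
\item A sequence of $p$-quasicontinuous functions that converges in $W^{1,p}$ has a subsequence converging to a $p$-quasicontinuous function outside a set of $p$-capacity zero.
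\item Two $p$-quasicontinuous functions that agree almost everywhere agree outside such a set.
\item Such a set has Hausdorff dimension at most $2n-p$.
\end{itemize}
Consider a monotone sequence of $p$-quasicontinuous functions in $\PP(A)$. By Mazur's lemma, suitable convex combinations of its tails converge in $W^{1,p}(B')$. They also converge everywhere to the pointwise limit of the sequence, which is therefore $p$-quasicontinuous. Applied to smooth approximants, this shows that every function in $\PP(A)$ is $p$-quasicontinuous. Applied next to the sequence in (\ref{form}), it shows that $u$ is $p$-quasicontinuous too. Since $u=u^*$ almost everywhere, the set (\ref{form}) has $p$-capacity zero.
\end{proof}

{\bf The six-sphere.} For the usual structure on $S^6$, the tensor $\langle N(X,Y),Z\rangle$ is the real part of a nowhere vanishing form of type $(3,0)$; see \cite{Br}. So we can take $a=1$. Bounded psh functions on open subsets of $S^6$ belong to $W^{1,4}_{loc}$, and locally pluripolar sets have dimension at most $2$. This dimension is attained, because $J$-holomorphic curves are locally pluripolar by a theorem of Rosay \cite{Ro}.

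\section{Classical theorems that fail for $n\geq3$}

\subsection{The operator $(i\partial\bar\partial u)^n$}

\begin{theorem}\label{disc}
Let $n\geq3$, and suppose that $N$ does not vanish at $p\in M$. Then on a neighborhood of $p$ there are smooth psh functions $u_j$, decreasing uniformly to a smooth psh function $u$, such that $(i\partial\bar\partial u_j)^n$ does not converge weakly to $(i\partial\bar\partial u)^n$.
\end{theorem}

For smooth psh $v$ put $R(v)=(dd^cv)^n-h_v^n$. By (\ref{exp}), $R(v)\geq0$. We shall add to $|Z|^2$ about $r^{-2n}$ wells of radius $r$. Each has depth $O(r^2\log(1/r))$ and contributes at least $c\,r^{2n}$ to $\int R$. The contribution comes from the bottom of the well, where the level sets are so eccentric that the torsion is no longer small.

{\bf Non-isotropic dilations.} There are a complex hyperplane $H\subset T_pM$ and vectors $X,Y\in H$ with $N(X,Y)\notin H$. Otherwise, for every complex linear form $\lambda$, the $(0,2)$-form $\lambda\circ N$ would vanish on $\ker\lambda$, that is, $\bar\lambda\wedge(\lambda\circ N)=0$. Polarization would give $\bar\mu\wedge(\lambda\circ N)=0$ for all $\lambda,\mu$. Since $n\geq3$, this forces $N=0$ at $p$.

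Choose coordinates $Z=(z,w)\in\C^{n-1}\times\C$ with $p=0$, $J(0)=J_{st}$ and $H=\{w=0\}$. For $q$ near $0$ choose real linear maps $T_q$, smooth in $q$, such that $T_0=\mathrm{Id}$ and $T_qJ_{st}=J(q)T_q$. For small $r>0$ and $0<s\leq1$ put
$$\Phi_{q,r,s}(z,w)=q+T_q(rs\,z,\;rs^3w),\qquad J_{q,r,s}=\Phi_{q,r,s}^*J.$$
On compact sets the matrix $T_q^{-1}(J\circ\Phi_{q,r,s})T_q-J_{st}$ is $O(rs)$ in the $C^1$ norm. Conjugation by the dilation multiplies its entries by at most $s^{-2}$. Hence, on compact sets,
\begin{equation}\label{close}
\|J_{q,r,s}-J_{st}\|_{C^1}\leq C\,r/s .
\end{equation}

Now fix $\kappa>0$, take $s=r/\kappa$, and let $(q,r)\to(0,0)$. As in \cite[\S4.2]{KS}, only one block of the linear part of $J$ survives, and $J_{q,r,r/\kappa}$ converges in $C^1_{loc}$ to a structure $J_0$. The Nijenhuis tensors converge as well. Since $(rs)^2/(rs^3)=\kappa$, the tensor $N_0$ of $J_0$ is $\kappa$ times the $w$-component of $N$ at $p$, evaluated on the $z$-components of the arguments. By the choice of $H$, the values of $N_0$ fill the $w$-axis.

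{\bf Construction of a well.} We use a non-isotropic version of Chirka's function $\log|Z|+A|Z|$ (see \cite[Lemma 1.4]{IR}). Define $\tau$ on $\C^n\setminus\{0\}$ by
$$e^{-2\tau}|z|^2+e^{-6\tau}|w|^2=1.$$
Then $\tau$ is smooth, its zero set is the unit sphere, and $\tau(\lambda z,\lambda^3w)=\tau(z,w)+\log|\lambda|$ for $\lambda\in\C^*$. The holomorphic vector field generating this action is therefore in the kernel of the standard Levi form $L^{st}\tau$. That field is transversal to the complex tangent spaces of the sphere, on which $L^{st}\tau$ is positive definite.

Write $\Gamma(X)=d\tau(X)^2+d\tau(J'X)^2$, where $J'$ is the structure under consideration. Suppose that $\|J'-J_{st}\|_{C^1}\leq\eps$ near the sphere, with $\eps$ small. By the preceding remarks, on the sphere we have
$$L^{st}\tau\geq0,\qquad|X|^2\leq C\big(L^{st}\tau(X)+\Gamma(X)\big),\qquad L\tau(X)\geq L^{st}\tau(X)-C\eps|X|^2,$$
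where $|X|$ is now the Euclidean norm. Consequently
\begin{equation}\label{sph}
L\tau(X)+C'\eps\,\Gamma(X)\geq\eps|X|^2\quad\text{on the unit sphere.}
\end{equation}
Apply this to $J_{q,r,s}$, using (\ref{close}) and the homogeneity of $\tau$. We find constants $\kappa\in(0,1)$ and $b>0$ such that, for the structure $J_{q,r,1}$,
\begin{equation}\label{tau}
L\tau+b\,re^{-\tau}\,\Gamma>0\quad\text{where}\quad r/\kappa\leq e^\tau\leq1 .
\end{equation}
The lower bound in (\ref{sph}) is uniform. Hence for the limit structure $J_0$ we also have $L\tau+b\kappa e^{-\tau}\Gamma>0$ where $\tau\geq0$.

Fix a smooth nondecreasing function $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $F$ be a primitive of $\psi(t)\exp(-b\kappa e^{-t})$, and put
$$F_r(t)=F(t+\log(\kappa/r))-F(\log(\kappa/r)).$$
Then $0\leq F_r'\leq1$ and $F_r''\geq b\,re^{-t}F_r'$. The function $F_r(\tau)$ is constant where $e^\tau\leq r/\kappa$, so it extends smoothly to the origin. Its Levi form is $F_r'L\tau+F_r''\Gamma$. By (\ref{tau}) it is psh for $J_{q,r,1}$ on the unit ball. Moreover $|F_r(\tau)|\leq\log(1/r)$ on this ball, and the $C^2$ norm of $F_r(\tau)$ on $\{1/2\leq|Z|\leq1\}$ is bounded independently of $r$.

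Let $\chi$ be a test function in the unit ball, equal to $1$ for $|Z|\leq1/2$. Define the well
$$\phi_{q,r}=r^2\big(\chi\,F_r(\tau)\big)\circ\Phi_{q,r,1}^{-1}.$$
It is smooth and supported in $\{|Z-q|<2r\}$. It satisfies $|\phi_{q,r}|\leq Cr^2\log(1/r)$ and $L\phi_{q,r}(X)\geq-C|X|^2$.

{\bf Proof of Theorem \ref{disc}.} For a small $\delta>0$ let $\mathcal Q$ be the set of points of the lattice $4r\mathbb Z^{2n}$ with $|q|<\delta$. Put
$$u=|Z|^2,\qquad u_r=u+c\sum_{q\in\mathcal Q}\phi_{q,r}.$$
The supports of the wells are disjoint. So for a small constant $c>0$, independent of $r$ and $\delta$, the function $u_r$ is psh on a fixed neighborhood of the origin. Also $u_r\to u$ uniformly as $r\to0$.

The linear part of $\Phi_{q,r,r/\kappa}$ has norm $O(r^2)$, so the pullback of $dd^cu$ by this map is $O(r^4)$. Hence, for $q\in\mathcal Q$ and $(q,r)\to(0,0)$,
$$r^{-2}\,\Phi_{q,r,r/\kappa}^*\,dd^cu_r\longrightarrow c\,dd^c_{J_0}F(\tau)$$
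uniformly on compact sets. Consider a point $(0,w)$ with $\tau=1$. There the limit form has positive definite $(1,1)$-part. Its remaining part is $\frac c2F'(1)\,d^c\tau\circ N_0$. This is not zero, because $d^c\tau$ does not vanish on the $w$-axis at that point. So the term $b=1$ of (\ref{exp}) is positive near $(0,w)$. Since $R(u_r)\geq0$ everywhere, there is $c_1>0$ such that
$$\int_{\{|Z-q|<2r\}}R(u_r)\geq c_1r^{2n}$$
for all $q\in\mathcal Q$, provided that $\delta$ and $r$ are small.

Let $D=\{|Z|<3\delta\}$. Summing over $\mathcal Q$ gives $\liminf_{r\to0}\int_DR(u_r)\geq c_2\delta^{2n}$, with $c_2>0$ independent of $\delta$. In contrast, (\ref{nij}) and (\ref{exp}) give $R(u)=O(|Z|^2)$, so $\int_DR(u)=O(\delta^{2n+2})$. For small $r$ we have $u_r=u$ where $|Z|\geq2\delta$, and Stokes' formula gives $\int_D(dd^cu_r)^n=\int_D(dd^cu)^n$. Fixing $\delta$ small enough, we conclude that
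$$\limsup_{r\to0}\int_D\big(h_{u_r}^n-h_u^n\big)<0 .$$
The integrands are supported in a fixed compact subset of $D$, so they do not tend weakly to zero along any sequence $r\to0$. Choose $r_j\to0$ with $|u_{r_j}-u|\leq4^{-j}$. The functions $u_j=u_{r_j}+2\cdot4^{-j}$ have the required properties. \qed

\subsection{The problems of Lelong}

\begin{theorem}\label{lelong}
Let $n\geq3$. Each of the following occurs for some Stein almost complex structure on the unit ball $\mathbb B\subset\C^n$, arbitrarily close to $J_{st}$ in $C^\infty(\overline{\mathbb B})$.
\begin{itemize}
\item[(a)] There is a compact locally pluripolar set that is not pluripolar in $\mathbb B$.
\item[(b)] There is a nonempty negligible set that is not pluripolar in any neighborhood of any of its points.
\end{itemize}
\end{theorem}

\begin{proof}
Use coordinates $Z=(\zeta,z_1,\dots,z_{n-1})$. For a smooth function $s(\zeta)\geq0$ let $J_s$ be the structure whose $(1,0)$-forms are spanned by
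$$d\zeta,\qquad dz_1+s(\zeta)\,d\bar z_2,\qquad dz_2,\ \dots,\ dz_{n-1}.$$
There is $\delta_0>0$ such that $|Z|^2$ is strictly psh on $\overline{\mathbb B}$ whenever $\|s\|_{C^1}\leq\delta_0$. The ball is then Stein. The function $\zeta$ and the lines $z=\mathrm{const}$ are $J_s$-holomorphic. The submanifold $S=\{z_1=0\}$ is a union of such lines. Where $s>0$ its tangent space is not complex, so $S$, having real codimension $2$, is generic there. By Theorem \ref{negl}, no psh function equals $-\infty$ on a nonempty open subset of $S\cap\{s>0\}$.

(a) Let $s$ be small, vanish for $\operatorname{Re}\zeta\leq0$ and be positive elsewhere. Put
$$E=S\cap\{|\zeta+1/2|\leq1/4,\ |z|\leq1/4\}.$$
Near $E$ the structure is standard, and $\log|z_1|$ shows that $E$ is locally pluripolar. A psh function on $\mathbb B$ that equals $-\infty$ on $E$ equals $-\infty$ on each disc $\{z=\mathrm{const}\}\cap\mathbb B$ meeting $E$. These discs cover a nonempty open subset of $S\cap\{s>0\}$, so there is no such function.

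(b) Let $a_k\neq0$ be a dense sequence in the unit disc. Put $\phi(\zeta)=\sum\eps_k\log(|\zeta-a_k|/2)$, with $\eps_k>0$ so small that $\phi(0)>-1$. Then $\phi$ is negative and subharmonic, and $G=\{\phi<-1\}$ is open and dense in the disc. The functions
$$g_j=\frac1j\log\frac{|z_1|^2+e^{-j}}2$$
are smooth, negative and $J_{st}$-psh on $\overline{\mathbb B}$. Choose $\delta_j>0$ such that $g_j+|Z|^2$ is $J_s$-psh whenever $\|s\|_{C^1}\leq\delta_j$. Take smooth functions $s_k\geq0$, $k\geq1$, with compact supports in $G$, such that the sets $\{s_k>0\}$ cover $G$ and
$$\|s_k\|_{C^k}\leq2^{-k}\min(\delta_0,\dots,\delta_k).$$
Let $s=\sum s_k$. Multiplying all the $s_k$ by a small constant, we can make $s$ as small as we wish in $C^\infty$.

We claim that
$$u_j=\max(\phi+g_j,-1)+|Z|^2$$
is $J_s$-psh on $\mathbb B$. Over $G$ it equals $|Z|^2-1$. Over the complement of $\bigcup_{k\leq j}\operatorname{supp}s_k$ the structure is the one defined by $\sum_{k>j}s_k$, and this sum has $C^1$ norm at most $\delta_j$. There $u_j$ is the maximum of the two psh functions $\phi+g_j+|Z|^2$ and $|Z|^2-1$. These two open sets cover the ball, which proves the claim.

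On $S$ we have $g_j<-1$, and off $S$ we have $g_j\to0$. Hence $u=\sup u_j$ equals $|Z|^2-1$ on $S$ and $\max(\phi,-1)+|Z|^2$ off $S$. The set
$$E=\{u<u^*\}=\mathbb B\cap S\cap\{\phi>-1\}$$
is negligible and contains the origin.

Let $D\times V\subset\mathbb B$ be a product neighborhood of a point of $E$, with $D$ a disc. Suppose that $v$ is psh on $D\times V$ and equals $-\infty$ on $E\cap(D\times V)$. By the submean inequality for $\phi$, the set $D\cap\{\phi>-1\}$ has positive area. Restricting $v$ to the lines $z=\mathrm{const}$, we see that $v=-\infty$ on all of $S\cap(D\times V)$. Since $s>0$ on the dense open set $G$, this is impossible.
\end{proof}

\end{document}
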